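\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathbf B}
\newcommand{\eps}{\varepsilon}

\title[Stability constants of the bridge inequality]{The stability constants of the Sobolev--Escobar bridge inequality: optimal order in all dimensions and exact small-trace asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta_T$ be the deficit in the Sobolev--Escobar bridge inequality on $\R^n_+$, $n\ge3$, with trace parameter $T>0$, and let $d_T$ be the $\dot H^1$-distance to the minimizers. We determine the best constant $C(n,T)$ in $\delta_T\ge C(n,T)\,d_T^2$ up to a factor that depends on neither $n$ nor $T$:
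\[
C(n,T)\asymp\frac{\sqrt L}{n}\min\Bigl\{\Bigl(\frac T{T_0}\Bigr)^2,1,\Bigl(\frac{T_E}T\Bigr)^{\frac{4n}{n-2}}\Bigr\},\qquad L=\min\Bigl\{n,1+\log_+\frac{T_0}T\Bigr\}.
\]
Here $T_0$ corresponds to the hemisphere and $T_E$ to the Escobar inequality. The best local constant is comparable to $L\,C(n,T)$. We also find the exact asymptotics of both constants as $T\to0$. For $n\ge4$, $C(n,T)/T^2$ tends to the quotient of the Escobar and Sobolev constants.

\vskip0.15in
\noindent{\it {\bf Key words:} Quantitative stability, trace inequality, dimensional dependence.}
\end{abstract}

\maketitle

\section{Introduction}

Stability estimates for sharp Sobolev inequalities are usually first proved by compactness, which gives no information on the constant. It is then natural to ask how large the constant is, and how it depends on the dimension and on the other parameters.

We answer this question for the bridge inequality on the half-space $\HH=\{x\in\R^n:x_1>0\}$, $n\ge3$. This inequality joins two classical ones. The first is the Sobolev inequality of Aubin and Talenti \cite{Aubin,Talenti},
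\[
\|\nabla F\|_{L^2(\R^n)}^2\ge S_n\|F\|_{L^{2^*}(\R^n)}^2,\qquad 2^*=\frac{2n}{n-2}.
\]
Its stability is due to Bianchi--Egnell \cite{BE}. Dolbeault--Esteban--Figalli--Frank--Loss \cite{DEFFL} found the optimal order of the constant: there is an absolute constant $c>0$ such that, for all $n\ge3$ and $F\in\dot H^1(\R^n)$,
\begin{equation}\label{eq:DEFFL}
\|\nabla F\|_2^2-S_n\|F\|_{2^*}^2\ge\frac cn\inf_G\|\nabla(F-G)\|_2^2,
\end{equation}
where $G$ runs over the real multiples of the translates and dilates of $(1+|x|^2)^{-(n-2)/2}$. Zhou--Zou \cite{ZZ} recently extended this to $L^p$ gradients. The second is Escobar's inequality \cite{Escobar},
\[
\|\nabla u\|_{L^2(\HH)}^2\ge E_n\|u\|_{L^{2^\#}(\partial\HH)}^2,\qquad 2^\#=\frac{2(n-1)}{n-2},
\]
whose stability is studied in \cite{Ho,ZZZ,MZZ}.

The bridge inequality is $\|\nabla u\|_{L^2(\HH)}\ge\Phi(T)$ for $u\in\mathcal A_T$, where
\[
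\mathcal A_T=\bigl\{u\in\dot H^1(\HH):\|u\|_{L^{2^*}(\HH)}=1,\ \|u\|_{L^{2^\#}(\partial\HH)}=T\bigr\},\qquad \Phi(T)=\inf_{\mathcal A_T}\|\nabla u\|_{L^2(\HH)}.
\]
The set $\mathcal M_T$ of minimizers was found by Carlen--Loss \cite{CL}, and for $L^p$ gradients by Maggi--Neumayer \cite{MN}. Two values $T_0<T_E$ are distinguished. At $T_0$ the minimizers are Sobolev extremals centered on $\partial\HH$, and at $T_E$ they are Escobar extremals. For $u\in\mathcal A_T$ put
\[
\delta_T(u)=\|\nabla u\|_{L^2(\HH)}^2-\Phi(T)^2,\qquad d_T(u)=\inf_{v\in\mathcal M_T}\|\nabla(u-v)\|_{L^2(\HH)},
\]
and define the global and local stability constants by
\[
C(n,T)=\inf_{d_T(u)>0}\frac{\delta_T(u)}{d_T(u)^2},\qquad \alpha(n,T)=\lim_{\eps\downarrow0}\ \inf_{0<d_T(u)<\eps}\frac{\delta_T(u)}{d_T(u)^2}.
\]
Fan--Li--Zhang \cite{FLZ} proved that $\alpha(n,T)>0$ for $T\ne T_E$. Neumayer \cite{Neumayer} proved compactness of minimizing sequences and deduced that $C(n,T)>0$. Neither proof estimates the constant.

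The obstacle to uniform estimates is that the problem degenerates in three ways. As $T\to0$ the minimizer moves away from the boundary and gains an almost free parameter. As $T\to\infty$ it concentrates in a boundary layer. As $n\to\infty$ both exponents tend to $2$. These limits interact, and the answer is not the product of $1/n$ and a power of $T$.

Our approach is to cut $\HH$ into hyperplanes parallel to $\partial\HH$. We match the hyperplanes for $u$ with those for a minimizer by mass, as in the first step of Knothe's map \cite{Knothe}. The deficit is then exactly a sum of three nonnegative terms; see Proposition~\ref{prop:identity}. One term is the deficit of each slice in a Gagliardo--Nirenberg inequality of Del Pino--Dolbeault \cite{DD}. We estimate it in Appendix~\ref{sec:appendix} from \eqref{eq:DEFFL}, by the lifting argument of Bakry that Carlen--Figalli \cite{CF} introduced into stability problems; see also \cite{Seuffert,Nguyen}. Another term says that the slices nearly solve an ordinary differential equation in $x_1$. This equation is dissipative, so it carries information from one good slice to all the others.

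To state the results, set
\[
L=\min\Bigl\{n,\,1+\log_+\frac{T_0}T\Bigr\},\qquad \gamma=\frac{\sqrt L}{n}\min\Bigl\{\Bigl(\frac T{T_0}\Bigr)^2,\,1,\,\Bigl(\frac{T_E}T\Bigr)^{\frac{4n}{n-2}}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\ge3$ and all $T>0$,
\[
c\,\gamma\le C(n,T)\le c^{-1}\gamma,\qquad c\,L\gamma\le\alpha(n,T)\le c^{-1}L\gamma .
\]
Moreover, $\delta_T(u)\ge cL\gamma\,d_T(u)^2$ for every $u\in\mathcal A_T$ with $\delta_T(u)\le c\gamma\,\Phi(T)^2$.
\end{theorem}

For small traces the leading coefficients can be computed. With $d\xi$ the uniform probability measure on $\Sp^n$, let
\[
I_n(\rho)=\int_{\Sp^n}(\cosh\rho+\xi_1\sinh\rho)^{-\frac{n-2}2}d\xi,\qquad R_n(\rho)=\frac{(1-e^{-(n-2)\rho/2})^2}{1-I_n(\rho)} .
\]

\begin{theorem}\label{thm:small}
For every $n\ge3$,
\[
\lim_{T\to0}\frac{\alpha(n,T)}{T^2}=\frac{2(n-2)(n+1)}{n+2}\,\frac{E_n}{S_n},\qquad \lim_{T\to0}\frac{C(n,T)}{T^2}=c_n\frac{E_n}{S_n},
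\]
where $c_n=\inf_{\rho>0}R_n(\rho)$. One has $c_n=1$ for all $n\ge4$, while $0<c_3<1$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{FLZ} and \cite[Corollary 1.2]{Neumayer}, and its proof uses neither. We do not determine the exact value of $C(n,T)$ at a fixed $T$, and we do not treat $L^p$ gradients with $p\ne2$.
\end{remark}

\section{Reduction to the slices}

We write $\lesssim$, $\asymp$ and $O(\cdot)$ for bounds with absolute constants, and ``small'' means less than a suitable absolute constant. Put $x=(s,y)\in(0,\infty)\times\R^N$ and
\[
N=n-1,\qquad k=\frac{n-2}2,\qquad q=2^*=\frac nk,\qquad r=2^\#=\frac Nk,\qquad g(f)=|f|^{1/k}f.
\]
Then $k\asymp N\asymp n$, $g(f)^2=|f|^q$ and $g(f)f=|f|^r$. From now on \emph{the measure $dy$ is Lebesgue measure divided by $|\Sp^N|$}, also in integrals over $\HH$. The quotients $\delta_T/d_T^2$ and $\delta_T/\Phi(T)^2$ do not change under this convention, or when $\mathcal A_T$ is multiplied by a constant.

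\subsection{The inequality on a slice}
For $0\ne f\in L^r\cap L^q(\R^N)$ with $\nabla f\in L^2$, set $m(f)=\int|f|^r$, $P(f)=\int|f|^q$ and
\[
D(f)=\|\nabla f\|_2^2-k^2m(f)^{-2/N}P(f),\qquad \varrho(f)=\frac{nD(f)}{k^2m(f)^{-2/N}P(f)} .
\]
We put $D(0)=0$. The inequality $D\ge0$ is a case of \cite{DD}; it is also recovered in the appendix. A \emph{profile} of scale $\ell>0$ is a function
\begin{equation}\label{eq:profile}
V(y)=\pm\Bigl(\frac{a\ell}2+\frac{|y-z|^2}{2\ell}\Bigr)^{-k},\qquad a>0,\ z\in\R^N .
\end{equation}
Stereographic projection and differentiation in $a$ give
\begin{equation}\label{eq:values}
m(V)=a^{-N/2},\qquad P(V)=\ell^{-1}a^{-N/2-1},\qquad D(V)=0 .
\end{equation}
We write $V_a$ for the positive profile with $\ell=1$ and $z=0$.

Let $f^{\langle\theta\rangle}=|f|^{\theta-1}f$. For $2\le\theta\le6$ we measure distances by
\begin{equation}\label{eq:B}
\begin{aligned}
B_\theta(f,V)&=\int\Bigl(\frac{|f|^\theta-|V|^\theta}\theta-V^{\langle\theta-1\rangle}(f-V)\Bigr)\\
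&\asymp\int\bigl(f^{\langle\theta/2\rangle}-V^{\langle\theta/2\rangle}\bigr)^2\asymp\int(|f|+|V|)^{\theta-2}(f-V)^2 .
\end{aligned}
\end{equation}
These equivalences hold pointwise. Hence $B_\theta$ is symmetric and satisfies the triangle inequality up to absolute factors. Also $B_r(f,V)\gtrsim(\sqrt{m(f)}-\sqrt{m(V)})^2$, and likewise for $B_q$ and $P$. On the family $V_a$ the converse holds:
\begin{equation}\label{eq:concentric}
\begin{aligned}
B_r(V_a,V_{a'})&\lesssim\bigl(\sqrt{m(V_a)}-\sqrt{m(V_{a'})}\bigr)^2,\\
B_q(V_a,V_{a'})&\lesssim\bigl(\sqrt{P(V_a)}-\sqrt{P(V_{a'})}\bigr)^2.
\end{aligned}
\end{equation}
Indeed, let $\nu\in\{N,n\}$ and $G(a)=\int V_a^{\nu/k}=a^{N/2-\nu}$. Then $\|\partial_aV_a^{\nu/2k}\|_2^2=\frac{\nu}{4(\nu+1)}G''\le2(\partial_a\sqrt G)^2$, and we integrate in $a$.

The next result is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:slice}
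Let $f$ be as above.

\emph{(i)} There is a profile $V$ with $\dfrac{B_r(f,V)}{m(f)}+\dfrac{B_q(f,V)}{P(f)}\lesssim\min\{1,\varrho(f)\}$.

\emph{(ii)} There is an absolute $\eps_0>0$ such that every profile $V$ with $B_r(f,V)\le\eps_0m(f)$ satisfies $\dfrac{B_q(f,V)}{P(f)}\lesssim\dfrac{B_r(f,V)}{m(f)}+\varrho(f)$.
\end{proposition}

\subsection{The minimizers}
For $\kappa\in\{1,0,-1\}$ define $\lambda=\kappa k(k+1)$ and
\[
b(h)=\kappa+h^2,\qquad \mm=b^{-N/2},\qquad \pp=b^{-N/2-1},\qquad M(h)=\int_h^\infty\pp .
\]
Here $h\in\R$ if $\kappa=1$, and $h>\sqrt{-\kappa}$ otherwise. The function $U[h](s,\cdot)=V_{b(h+s)}$ solves
\begin{equation}\label{eq:EL}
-\Delta U=\lambda U^{q-1}\ \text{ in }\HH,\qquad -\partial_sU=khU^{r-1}\ \text{ on }\partial\HH .
\end{equation}
It satisfies $\int_\HH U[h]^q=M(h)$ and $\int_{\partial\HH}U[h]^r=\mm(h)$, and its energy is
\begin{equation}\label{eq:energy}
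\EE(h)=\lambda M(h)+kh\,\mm(h)=k^2\int_h^\infty(\kappa+2\xi^2)\pp(\xi)\,d\xi .
\end{equation}
By \cite{CL} and \cite[Theorem 1.1]{MN}, $\mathcal M_T$ is, up to a constant factor, the orbit $\mathcal M$ of one function $U=U[h_0]$ under the \emph{symmetries}: the change of sign, translations in $y$, and the dilations $u\mapsto\ell^{-k}u(\cdot/\ell)$. Here $\kappa$ is the sign of $T_E-T$, and $h_0$ has the sign of $T-T_0$. So we work with
\[
\mathcal A=\Bigl\{u\in\dot H^1(\HH):\int_\HH|u|^q=M(h_0),\ \int_{\partial\HH}|u|^r=\mm(h_0)\Bigr\},\qquad \EE_0=\EE(h_0),
\]
and write $\delta=\|\nabla u\|_2^2-\EE_0$ and $d=\operatorname{dist}_{\dot H^1}(u,\mathcal M)$.

Let $u(s)=u(s,\cdot)$ and $\BB(u,v)=\int_0^\infty B_q(u(s),v(s))\,ds$. Testing \eqref{eq:EL} with $u-v$ and using the two constraints gives
\begin{equation}\label{eq:upgrade}
\|\nabla(u-v)\|_2^2=\delta+2\lambda\BB(u,v)+2kh_0B_r(u(0),v(0))\qquad(u\in\mathcal A,\ v\in\mathcal M).
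\end{equation}

Next we locate the slices that carry a fixed share of the mass of $U$. Let $h_1=\max\{h_0,3/\sqrt n\}$ if $\kappa=1$, and $h_1=h_0$ otherwise. Denote by $b_1,\mm_1,\pp_1,M_1$ the values at $h_1$, and put
\[
w=\frac{b_1}{nh_1}\le h_1,\qquad h_c=\max\{h_0,-h_1\}.
\]
From $\mm'=-Nh\pp$ and $(\mm/h)'=-(n+\kappa h^{-2})\pp$ we get
\begin{equation}\label{eq:tail}
\frac9{10}\,\frac{\mm(h)}{nh}\le M(h)\le\frac{\mm(h)}{Nh}\qquad(h\ge h_1).
\end{equation}
The interval $[h_c,h_1+2w]$ has length $\asymp w$, and $|\log(b/b_1)|\le9/n$ on it. With \eqref{eq:energy} and \eqref{eq:tail} this yields
\begin{equation}\label{eq:core}
\begin{gathered}
\mm\asymp\mm_1,\quad\pp\asymp\pp_1,\quad M\asymp M_1\qquad\text{on }[h_c,h_1+2w],\\
M(h_0)\asymp M_1\asymp\frac{\mm_1}{nh_1}=w\pp_1,\qquad \EE_0\asymp k^2(\kappa_++h_1^2)M_1 .
\end{gathered}
\end{equation}
If $h_0<h_1$, then also $w\asymp h_1\asymp M_1\asymp M(-\infty)\asymp n^{-1/2}$. We distinguish two cases.

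\textbf{Case I: $h_0\ge-h_1$.} Put $\Lambda=1$ and $\Gamma=\Gamma_1$, where
\[
\Gamma_1=\frac{b_1}{n(\kappa_++h_1^2)} .
\]

\textbf{Case II: $\kappa=1$ and $t:=-h_0>h_1=3/\sqrt n$.} Put
\[
\Lambda=\frac{nt^2}{1+t^2},\qquad \Gamma=\frac{\sqrt\Lambda}n(1+t^2)^{-k}\asymp\frac{kt\,\mm(t)}{\EE_0}.
\]

In both cases
\begin{equation}\label{eq:dictionary}
\Lambda\asymp L,\qquad\Gamma\asymp\gamma,\qquad \Gamma\le\Lambda\Gamma\lesssim\Gamma_1\le1/n .
\end{equation}
Indeed, $\Gamma_1=1/n$ for $\kappa\ge0$. For $\kappa=-1$, \eqref{eq:tail} gives $(T/T_E)^q=b_1^{-n/2}/(nM_1)\asymp h_1/\sqrt{b_1}$. For $h_0=-t\le0$,
\[
(T/T_0)^2=(1+t^2)^{-k}\bigl(M(0)/M(-t)\bigr)^{2/q}\asymp(1+t^2)^{-k},
\]
so $L\asymp1+nt^2/(1+t^2)$. Finally, $(1+t^2)^{-k}\le e^{-k\Lambda/n}$ in Case II.

\subsection{An identity for the deficit}
Fix $u\in\mathcal A$, and let $m,P,D,\varrho$ denote the values of these functionals at $u(s)$. The function $m$ is absolutely continuous, with $m'=r\int g(u)u_s\,dy$ and $m(\infty)=0$. Let $s_\infty\le\infty$ be the first $s$ with $\int_s^\infty P=0$, and define $h:[0,s_\infty)\to[h_0,\infty)$ by
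\[
M(h(s))=\int_s^\infty P .
\]
Then $h$ is nondecreasing, locally absolutely continuous and onto, and $\pp(h)h'=P$. Put
\[
e=u_s+kh\,g(u),\qquad \mu=\frac m{\mm(h)},\qquad \Psi(\mu)=\mu^{-2/N}-1+\frac2N(\mu-1).
\]
Note that $\Psi(\mu)\ge\frac2N(\mu-1-\log\mu)\ge\frac2N(\sqrt\mu-1)^2$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(dy)$. The product $\Psi(\mu)h'$ is read as $0$ where $u(s)=0$.

\begin{proposition}\label{prop:identity}
For every $u\in\mathcal A$,
\begin{equation}\label{eq:identity}
\delta=\int_0^{s_\infty}\Bigl(\|e\|^2+D+k^2\mm(h)\Psi(\mu)h'\Bigr)ds .
\end{equation}
\end{proposition}

\begin{proof}
For almost every $s$,
\[
\|u_s\|^2=\|e\|^2-\frac{2k^2}Nhm'-k^2h^2\pp(h)h',\qquad \|\nabla_yu\|^2=D+k^2\mu^{-2/N}\mm(h)h' .
\]
We integrate $hm'$ by parts. There is no boundary term at $s_\infty$, because $m\le r\|\nabla u\|_2M(h)^{1/2}$ and $h^2M(h)\to0$ as $h\to\infty$. Thus
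\[
\|\nabla u\|_2^2=\int\Bigl(\|e\|^2+D+k^2\mm(h)\bigl(\mu^{-2/N}+\tfrac2N\mu\bigr)h'\Bigr)ds+\frac{2k^2}Nh_0\mm(h_0)-k^2\int_{h_0}^\infty\xi^2\pp\,d\xi .
\]
Subtract the same formula for $U$, for which $e=0$, $D=0$ and $\mu=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation above and assume $\delta>0$.

\begin{lemma}\label{lem:good}
\emph{(i)} For every $s$, $\dfrac{(m-\mm(h))^2}{\mm(h)}\lesssim\dfrac{\delta}{k\max\{|h|,h_1\}}$.

\emph{(ii)} For every bounded interval $J\subset[h_0,\infty)$ of positive length there are $s$ with $h(s)\in J$ and a profile $V$ such that $B_r(u(s),V)\lesssim\delta/(k|J|)$.
\end{lemma}

\begin{proof}
(i) The function $m-\mm(h)$ vanishes at $0$ and at $s_\infty$, and its derivative is $r\langle g(u),e\rangle$. Integrate over $(s,s_\infty)$ if $h(s)\ge0$, and over $(0,s)$ otherwise. By \eqref{eq:identity}, $(m-\mm(h))^2\le r^2\delta M(|h|)$. Now use \eqref{eq:tail} and \eqref{eq:core}.

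(ii) Where $\mu\le4$, we have $m\varrho h'=nk^{-2}\mu^{1+2/N}D\lesssim D/k$. Where $\mu>4$, we have $m\lesssim N\mm(h)\Psi(\mu)$. Hence $\int m\min\{1,\varrho\}h'\,ds\lesssim\delta/k$ by \eqref{eq:identity}. Since $\int_{h^{-1}(J)}h'=|J|$, the claim follows from Proposition~\ref{prop:slice}(i).
\end{proof}

A \emph{moving profile} is a family $V(s)$ of the form \eqref{eq:profile} in which the sign, $z$ and $\ell$ are fixed and $a'(s)=2h(s)/\ell$. It solves $V_s+kh\,g(V)=0$. If $h(s_0)>0$, the \emph{outer side} of $s_0$ is $[s_0,s_\infty)$. If $h(s_0)<0$, it is $[0,s_0]$. There $a\ge a(s_0)$, so a moving profile given at $s_0$ extends to the whole outer side.

\begin{lemma}\label{lem:flow}
Let $V$ be a moving profile, $B(s)=B_r(u(s),V(s))$ and $Z=g(u)-g(V)$. Then
\begin{equation}\label{eq:flow}
B'=\langle Z,e\rangle-h\Bigl(\frac k2\|Z\|^2+(k+1)B_q(u,V)\Bigr).
\end{equation}
On the outer side of any $s_0$ with $h(s_0)\ne0$,
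\begin{equation}\label{eq:outer}
\sup B+k\int|h|B_q(u,V)\,ds\lesssim B(s_0)+\frac\delta{k|h(s_0)|}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $V>0$. Then $B=m/r+(1-1/r)m(V)-\langle g(V),u\rangle$, and
\begin{gather*}
m'/r=\langle g(u),e\rangle-khP,\qquad(1-1/r)\,m(V)'=-(k+1)hP(V),\\
\langle g(V),u\rangle'=\langle g(V),e\rangle-kh\langle g(V),g(u)\rangle-(k+1)h\int V^{q-1}u .
\end{gather*}
Since $(k+1)/q=k/2$, these combine to \eqref{eq:flow}. For \eqref{eq:outer}, insert $|\langle Z,e\rangle|\le\frac{k|h|}2\|Z\|^2+\frac1{2k|h|}\|e\|^2$ and integrate away from $s_0$.
\end{proof}

Define $\eps>0$ by
\begin{equation}\label{eq:eps}
\eps^2=\frac\delta{kw\mm_1}\asymp\frac\delta{kb_1M_1}\asymp\frac\delta{\Gamma_1\EE_0}.
\end{equation}
We call $[s_c,s_d]=h^{-1}([h_c,h_1+w])$ the \emph{core}. In Case I, $s_c=0$.

\begin{lemma}\label{lem:V}
Let $\eps$ be small. After applying a symmetry to $u$, there is a moving profile $V(s)=V_{a(s)}$ on $[0,s_\infty)$ with
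\begin{equation}\label{eq:V}
\sup_sB_r(u,V)\lesssim\eps^2\mm_1,\qquad\int_0^{s_\infty}\max\{|h|,h_1\}B_q(u,V)\,ds\lesssim\eps^2h_1M_1 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:good}(ii) with $J=[h_1,h_1+w]$ gives a point of the core and a profile with $B\lesssim\eps^2\mm_1$ there. A symmetry brings this profile to the form $V_a$. Let $V(s)$ be the moving profile that starts from it.

On the core, $m\asymp\mm_1$ by Lemma~\ref{lem:good}(i). As long as $B\le\eps_0m$, Proposition~\ref{prop:slice}(ii) and \eqref{eq:flow} give
\begin{equation}\label{eq:gronwall}
B_q(u,V)\lesssim\frac{PB}{\mm_1}+\frac D{kb_1},\qquad |B'|\lesssim\frac{kh_1P}{\mm_1}B+\frac{h_1D}{b_1}+\frac{\|e\|^2}{kh_1}.
\end{equation}
By \eqref{eq:core}, $\int kh_1P/\mm_1\lesssim1$. The integrals of the last two terms are at most $\delta/(kw)=\eps^2\mm_1$ each. Gronwall's inequality gives $B\lesssim\eps^2\mm_1$. Then $m(V)\asymp\mm_1$, so $a$ stays away from $0$. For small $\eps$, a continuity argument extends these bounds to the whole core. The first inequality in \eqref{eq:gronwall} now gives $\int_{s_c}^{s_d}B_q(u,V)\lesssim\eps^2M_1$. Outside the core, apply \eqref{eq:outer} at $s_d$, and in Case II also at $s_c$.
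\end{proof}

This is enough when $\kappa\le0$. When $\kappa=1$ we must also show that $h$ is close to an affine function of slope one.

\begin{proposition}\label{prop:bubble}
Let $\kappa=1$, let $\eps$ be small, and normalize $u$ as in Lemma~\ref{lem:V}. Then $\widetilde U=U[h_c-s_c]$ satisfies $\BB(u,\widetilde U)\lesssim\eps^2M_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the slope of $h$.} Put $\zeta=m(V)/\mm(h)-1$. By \eqref{eq:V} and Lemma~\ref{lem:good}(i),
\[
\bigl|\sqrt{m(V)}-\sqrt{\mm(h)}\bigr|\lesssim\eps\sqrt{\mm_1}.
\]
Fix a large absolute constant $K$ and let $[s_-,s_+]=\{s:\mm(h(s))\ge K\eps^2\mm_1\}$. For small $\eps$ this interval contains the core. On it, $|\zeta|\le\frac12$ and $\zeta^2\mm(h)\lesssim\eps^2\mm_1$. Since $m(V)'=-NhP(V)$ and $\mm(h)'=-NhP$,
\[
\bigl(\zeta^2\mm(h)\bigr)'=Nh\zeta^2P-2Nh\zeta\,(P(V)-P).
\]
From $(\sqrt{P(V)}-\sqrt P)^2\lesssim B_q(u,V)$ we get $|\zeta||P(V)-P|\le\frac14\zeta^2P+O(B_q(u,V))$. Integrating over $[s_d,s_+]$ and over $[s_-,s_c]$, and using \eqref{eq:V}, we obtain $\int|h|\zeta^2P\lesssim\eps^2h_1M_1$ on both intervals. On the core, $|\zeta|\lesssim\eps$. Moreover $P(V)=(1+\zeta)^{1+2/N}\pp(h)$, so $\pp(h)\lesssim P+B_q(u,V)$. Altogether $\int_{s_-}^{s_+}\zeta^2\pp(h)\lesssim\eps^2M_1$. By \eqref{eq:concentric}, $B_q(V,V_{b(h)})\lesssim\zeta^2\pp(h)$. Since $P=\pp(h)h'$, we conclude that
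\begin{equation}\label{eq:slope}
\int_{s_-}^{s_+}(\sqrt{h'}-1)^2\pp(h)\,ds\lesssim\int_{s_-}^{s_+}B_q(u,V_{b(h)})\,ds\lesssim\eps^2M_1 .
\end{equation}

\emph{Step 2: the core.} Let $\tilde h(s)=h_c+s-s_c$, so that $\widetilde U(s)=V_{b(\tilde h(s))}$. Put
\[
\Sigma=\pp(h)+\pp(\tilde h),\qquad\Theta=\frac{\pp(h)-\pp(\tilde h)}\Sigma .
\]
By \eqref{eq:concentric}, $B_q(V_{b(h)},\widetilde U)\lesssim\Theta^2\Sigma$. We will use
\begin{equation}\label{eq:elementary}
|h'-1|\le(\sqrt{h'}-1)^2+2|\sqrt{h'}-1| .
\end{equation}
On the core, $\int(\sqrt{h'}-1)^2\lesssim\eps^2w$ and $\int h'\lesssim w$. So $s_d-s_c\lesssim w$, and \eqref{eq:elementary} gives $|h-\tilde h|\lesssim\eps w$ there. The derivatives of $\log\pp$ and $\log M$ are $O(1/w)$ on $[h_c,h_1+2w]$. Hence $\int_{s_c}^{s_d}\Theta^2\Sigma\lesssim\eps^2M_1$. At $s_d$ we have $\tilde h\ge h_1$ and $M(\tilde h)/M(h)=1+O(\eps)$.

\emph{Step 3: outside the core.} On $[s_d,s_+]$ put
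\[
X=\frac{M(h)-M(\tilde h)}{M(h)+M(\tilde h)},\qquad Y=X^2\bigl(M(h)+M(\tilde h)\bigr).
\]
Then $Y(s_d)\lesssim\eps^2M_1$, and
\[
Y'=-(2X-X^2)(h'-1)\pp(h)-(2X\Theta-X^2)\Sigma .
\]
By \eqref{eq:tail}, $d\log\pp/d\log M=(n+1)hM/\mm$ lies in $[\frac9{10},2]$ on $[h_1,\infty)$. As $X=\tanh\bigl(\frac12\log\frac{M(h)}{M(\tilde h)}\bigr)$, and similarly for $\Theta$, this implies $X\Theta\ge\frac9{10}X^2$ and $|\Theta|\le2|X|$. With \eqref{eq:elementary} we get
\[
Y'+\tfrac12X^2\Sigma\lesssim(\sqrt{h'}-1)^2\pp(h).
\]
Thus \eqref{eq:slope} gives $Y(s_+)+\int_{s_d}^{s_+}\Theta^2\Sigma\lesssim\eps^2M_1$.

The integrals of $|u|^q$ and $\widetilde U^q$ over $\{s>s_+\}$ are $M(h(s_+))$ and $M(\tilde h(s_+))$. The first is $\lesssim\eps^2M_1$ by \eqref{eq:tail} and the choice of $s_+$. The second is $\lesssim M(h(s_+))+Y(s_+)$. Together with \eqref{eq:slope}, this proves $\int_{s_c}^\infty B_q(u,\widetilde U)\lesssim\eps^2M_1$.

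In Case II it remains to treat $[0,s_c]$. Step 3 applies there with $(s,h,\tilde h)$ replaced by $(-s,-h,-\tilde h)$, and with $Y(s_c)=0$.
\end{proof}

In Case II, $\widetilde U$ is centered at height $\tilde t=h_1+s_c$, while $U$ is centered at height $t$. To compare the two heights without loss, we restart the moving profile at each dyadic scale. Put
\[
\eta(\tau)=\Bigl(\frac\delta{k\tau\,\mm(\tau)}\Bigr)^{1/2}\quad(\tau\ge h_1),\qquad\text{so that}\qquad\eta(h_1)\asymp\eps,\quad\eta(t)^2\asymp\frac\delta{\Gamma\EE_0}.
\]

\begin{lemma}\label{lem:height}
In Case II, if $\eta(t)$ is small, then $|\tilde t-t|\lesssim t\,\eta(t)/\Lambda$.
\end{lemma}

\begin{proof}
Let $H(\tau)=\eta(\tau)b(\tau)/(n\tau)$, so that $H(t)=t\eta(t)/\Lambda$. For $\tau\ge h_1$ we have $\tau^2/(1+\tau^2)\ge9/(n+9)$, whence
\begin{equation}\label{eq:growth}
\frac{d\log\eta}{d\log\tau}\ge\frac14,\qquad\frac{d\log H}{d\log\tau}\ge\frac34 .
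\end{equation}
In particular $\eps$ is small.

Let $\sigma_0=s_c$, $t_0=h_1$ and $V^0=V$. Let $j=1,\dots,j_*$ be the positive integers with $4^{j+1}h_1\le t$; possibly $j_*=0$. For each of them, Lemma~\ref{lem:good}(ii) gives $\sigma_j$ with $t_j:=-h(\sigma_j)\in[4^jh_1,2\cdot4^jh_1]$, and a moving profile $V^j$ with $B_r(u,V^j)\lesssim\delta/(kt_j)$ at $\sigma_j$. Put $\sigma_{j_*+1}=0$ and $t_{j_*+1}=t$. Then $t_{j+1}\le16t_j$ for $j\ge0$, and $t_{j+1}\ge2t_j$ for $j\ge1$. Let $a_j(s)$ and $\ell_j$ be the parameters of $V^j$.

By \eqref{eq:outer}, $B_r(u,V^j)\lesssim\eta(|h|)^2\mm(h)$ on $[\sigma_{j+1},\sigma_j]$. With Lemma~\ref{lem:good}(i) this gives $m(V^j)/\mm(h)=1+O(\eta(|h|))$, that is,
\begin{equation}\label{eq:aj}
|a_j-b(h)|\lesssim b(h)\,\eta(|h|)/n\qquad\text{on }[\sigma_{j+1},\sigma_j].
\end{equation}
For $1\le j\le j_*$ we also get $B_r(V^j,V^{j-1})\lesssim\eta(t_j)^2m(V^j)$ at $\sigma_j$. By Proposition~\ref{prop:slice}(ii), the values of $m$ and of $P$ at these two profiles agree up to factors $1+O(\eta(t_j))$. By \eqref{eq:values}, so do $\ell_j$ and $\ell_{j-1}$. Since $\ell_0=1$, \eqref{eq:growth} yields $|\ell_j-1|\lesssim\eta(t_j)$.

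Now $\ell_j^{-1}-h'=(a_j-b(h))'/(2h)$. Integrate over $[\sigma_{j+1},\sigma_j]$, by parts on the right. Since $1/h$ is monotone, \eqref{eq:aj} gives
\[
\bigl|\ell_j^{-1}(\sigma_j-\sigma_{j+1})-(t_{j+1}-t_j)\bigr|\lesssim H(t_{j+1}).
\]
Summing over $j$ and using \eqref{eq:growth},
\[
|\tilde t-t|\lesssim\sum_{j=0}^{j_*}H(t_{j+1})+\sum_{j=1}^{j_*}t_j\eta(t_j)\lesssim H(t)+t\,\eta(t/2),
\]
where the last term is absent if $j_*=0$. Finally,
\[
\frac{\eta(t/2)}{\eta(t)}=\sqrt2\Bigl(1-\frac{3\Lambda}{4n}\Bigr)^{N/4}\lesssim\frac1\Lambda .\qedhere
\]
\end{proof}

The upper bounds come from three families of test functions.

\begin{proposition}\label{prop:upper}
We have $\alpha(n,T)\lesssim\Lambda\Gamma$ and $C(n,T)\lesssim\Gamma$.
\end{proposition}

\begin{proof}
The second variation at $U$ is
\[
Q(\psi)=\|\nabla\psi\|_2^2-\lambda(q-1)\int_\HH U^{q-2}\psi^2-kh_0(r-1)\int_{\partial\HH}U^{r-2}\psi^2 .
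\]
Call $\psi\ne0$ admissible if $\int_\HH U^{q-1}\psi=\int_{\partial\HH}U^{r-1}\psi=0$ and $\psi\perp_{\dot H^1}T_U\mathcal M$. The differentials of the two constraints are independent, so there is then a curve $U+\sigma\psi+o(\sigma)$ in $\mathcal A$. Along it, $\delta=\sigma^2Q(\psi)+o(\sigma^2)$ and $d^2=\sigma^2\|\nabla\psi\|_2^2+o(\sigma^2)$. Hence $\alpha(n,T)\le Q(\psi)/\|\nabla\psi\|_2^2$.

\emph{Step 1: Case I.} Let $\psi=\mathcal Y(y/|y|)\,\partial_{|y|}U$, where $\mathcal Y$ is a spherical harmonic on $\Sp^{N-1}$ with mean square $1$. In degree one, $\psi$ generates a translation and $Q(\psi)=0$. In degree two, $\psi$ is admissible by symmetry, and the angular eigenvalue is larger by $n$. So
\[
Q(\psi)=n\int_\HH\frac{\psi^2}{|y|^2}=nk^2M(h_0).
\]
Integration by parts in $y$ and \eqref{eq:values} give
\[
\int_\HH U^{q-2}\psi^2=\frac{k^2N}n\int_{h_0}^\infty\frac\pp b,\qquad\int_{\partial\HH}U^{r-2}\psi^2=\frac{k^2N}n\pp(h_0).
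\]
Using $(n+1)\kappa\pp/b=n\pp+(h\pp)'$, we find
\[
\frac{\|\nabla\psi\|_2^2}{Q(\psi)}=1+\frac N{4(n+1)}\Bigl(n+2+\frac{h_0\pp(h_0)}{M(h_0)}\Bigr).
\]
The last fraction is always at least $-1$. For $\kappa\le0$ it is at least $Nh_1^2/b_1$, by \eqref{eq:tail}. Thus $C(n,T)\le\alpha(n,T)\lesssim\Gamma_1$.

\emph{Step 2: the local constant in Case II.} We use the ball model of \cite[Section 2 and Lemma A.1]{FLZ}. Stereographic projection identifies $(\HH,U^{2/k}|dx|^2)$ with the cap $\{\xi_1>-\beta\}\subset\Sp^n$, where $\beta=t/\sqrt{1+t^2}$. Under $\psi=U\phi$, the space $T_U\mathcal M$ is spanned by $\xi_2,\dots,\xi_{n+1}$. If $\phi$ vanishes on the boundary, then
\[
Q(\psi)=\int(|\nabla\phi|^2-n\phi^2),\qquad\|\nabla\psi\|_2^2=Q(\psi)+(n+\lambda)\int\phi^2 .
\]
For functions of $v=\xi_1$ the volume element is $(1-v^2)^kdv$. Take
\[
\phi=v\chi(v)\ \text{ on }[-\beta,0],\qquad\chi(v)=1-\Bigl(\frac{1-\beta^2}{1-v^2}\Bigr)^k,
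\]
and on $[0,1]$ let $\phi$ be the multiple of $v$ for which $\int\phi=0$. Then $\psi$ is admissible. Since $-\Delta v=nv$,
\begin{equation}\label{eq:radial}
Q(\psi)=\int_{\{v<0\}}v^2|\nabla\chi|^2=4k^2(1-\beta^2)^{2k}\int_0^\beta\frac{v^4\,dv}{(1-v^2)^{k+1}}\le2k\beta^3(1+t^2)^{-k}.
\end{equation}
As $\beta^2\ge9/(n+9)$, we have $\chi\gtrsim1$ for $v^2\le1/(n+9)$. So $\int\phi^2\gtrsim n^{-3/2}$ and $\|\nabla\psi\|_2^2\gtrsim\sqrt n$. Since $\beta^2=\Lambda/n$, this gives $\alpha(n,T)\lesssim\Lambda\Gamma$.

\emph{Step 3: the global constant in Case II.} Put $M_S=M(-\infty)$. In our normalization the Sobolev constant is $\lambda M_S^{2/n}$. The function $U[t]$ has the same trace as $U=U[-t]$, and its mass is smaller by $M_S-2M(t)\gtrsim M_1$. Let $\varphi_i\in C_c^\infty(\HH)$ be an optimizing sequence for the Sobolev inequality, with supports shrinking to a point of $\HH$, and normalized so that $u_i=U[t]+\varphi_i\in\mathcal A$. Then
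\[
\|\nabla\varphi_i\|_2^2\to\EE_b:=\lambda M_S^{2/n}(M_S-2M(t))^{1-2/n},\qquad\EE_0\lesssim\EE_b\le\lambda\Bigl(M_S-\bigl(2-\tfrac4n\bigr)M(t)\Bigr).
\]
By \eqref{eq:energy} and \eqref{eq:tail},
\[
\lim\delta(u_i)=\EE_b+\EE(t)-\EE(-t)\le2k\bigl(M(t)+t\,\mm(t)\bigr)\lesssim kt\,\mm(t)\asymp\Gamma\EE_0 .
\]
The quantity $\sup s^{n/2}|\nabla v|$ is finite and is the same for all $v\in\mathcal M$. Hence the energy of $v$ on $\operatorname{supp}\varphi_i$ tends to $0$ uniformly in $v$, and $\liminf d(u_i)^2\ge\EE_b$. Thus $C(n,T)\lesssim\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By \eqref{eq:dictionary} and Proposition~\ref{prop:upper}, only the lower bounds remain. We claim that
\begin{equation}\label{eq:claim}
d^2\lesssim\frac\delta{\Lambda\Gamma}\qquad\text{whenever }\frac\delta{\Gamma\EE_0}\text{ is small}.
\end{equation}
Under this hypothesis $\eps$ is small, and we normalize $u$ as in Lemma~\ref{lem:V}.

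In Case I, $m(U(0))=m(u(0))$. So \eqref{eq:concentric} and \eqref{eq:V} give $B_r(u(0),U(0))\lesssim\eps^2\mm_1$. If $\kappa\le0$, then $\lambda\le0$. If $\kappa=1$, Proposition~\ref{prop:bubble} applies with $\widetilde U=U$. By \eqref{eq:upgrade}, \eqref{eq:core} and \eqref{eq:eps},
\[
d^2\lesssim\delta+\eps^2\bigl(\kappa_+k^2M_1+kh_1\mm_1\bigr)\lesssim\delta+\eps^2\EE_0\lesssim\delta/\Gamma .
\]

In Case II we move $\widetilde U$ into $\mathcal M$. Consider the functions $G=(\ell/2+|x-x_0|^2/2\ell)^{-k}$ on $\R^n$. The derivative of $g(G)$ in $\log\ell$, or in a coordinate of $x_0/\ell$ with $\ell$ fixed, is $\frac n2g(G)$ times a coordinate function of $\Sp^n$. Its squared $L^2$ norm is therefore $n^2M_S/(4(n+1))\lesssim nM_1$. If $t\le1$, let $v=U$, which is a translate of $\widetilde U$. If $t>1$, let $v\in\mathcal M$ be the dilate of $U$ by $\tilde t/t$, which has the same center as $\widetilde U$. In both cases Lemma~\ref{lem:height} gives
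\[
\BB(\widetilde U,v)\lesssim nM_1\min\{1,t^2\}\frac{\eta(t)^2}{\Lambda^2}\lesssim M_1\frac{\eta(t)^2}\Lambda .
\]
The boundary term in \eqref{eq:upgrade} is nonpositive. So Proposition~\ref{prop:bubble} and \eqref{eq:dictionary} yield
\[
d^2\lesssim\delta+\EE_0\Bigl(\eps^2+\frac{\eta(t)^2}\Lambda\Bigr)\lesssim\frac\delta{\Lambda\Gamma}.
\]

This proves \eqref{eq:claim}, hence the bound for $\alpha(n,T)$ and the last assertion of the theorem. If $\delta\gtrsim\Gamma\EE_0$, then $d^2\le2\delta+4\EE_0\lesssim\delta/\Gamma$. Therefore $C(n,T)\gtrsim\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}

In this section $n$ is fixed, constants may depend on $n$, and $t=-h_0\to\infty$. Let $G_0=((1+|x|^2)/2)^{-k}$, with energy $\EE_S=\lambda M_S=\lim\EE_0$ on $\R^n$. By stereographic projection, the $\dot H^1(\R^n)$ product of $G_0$ with its dilate by $e^\rho$ is $\EE_SI_n(\rho)$.

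In our normalization Escobar's inequality reads $\|\nabla\psi\|_2^2\ge k\|\psi(0)\|_r^2$. Put $\tau=\|U(0)\|_r=(1+t^2)^{-k/2}$. Then
\begin{equation}\label{eq:tau}
\frac{k\tau^2}{\EE_0}=\frac{E_nT^2}{\Phi(T)^2}=(1+o(1))\frac{E_n}{S_n}T^2 .
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $u\in\mathcal A$, $\widetilde U=U[-\tilde t\,]$, $\psi=u-\widetilde U$ and $\tilde\tau=(1+\tilde t^2)^{-k/2}$. As $t,\tilde t\to\infty$,
\begin{equation}\label{eq:expansion}
\delta\ge(1+o(1))\,k(\tau-\tilde\tau)^2+\|\nabla\psi\|_2^2-2\lambda\BB(u,\widetilde U),
\end{equation}
with equality if $u(0)$ is a positive multiple of $\widetilde U(0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL} and the bulk constraint,
\[
\delta=(\EE-k^2M)(-\tilde t\,)-(\EE-k^2M)(-t)-2k\tilde t\int_{\partial\HH}\widetilde U^{r-1}\psi+\|\nabla\psi\|_2^2-2\lambda\BB(u,\widetilde U).
\]
Let $\vartheta(\tau)=t\tau^{r-1}=\tau(1-\tau^{2/k})^{1/2}$. By \eqref{eq:energy}, the derivative of $(\EE-k^2M)(-t)$ with respect to $\tau$ is $-2k\vartheta(\tau)$. By H\"older's inequality, $\tilde t\int_{\partial\HH}\widetilde U^{r-1}\psi\le\vartheta(\tilde\tau)(\tau-\tilde\tau)$, with equality in the stated case. So the first three terms add up to at least $2k\int_{\tilde\tau}^\tau(\vartheta(\sigma)-\vartheta(\tilde\tau))\,d\sigma$. It remains to note that $\vartheta'(\sigma)\to1$ as $\sigma\to0$.
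\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{Step 1: the function $R_n$.} We have $1-I_n(\rho)=\frac{k(n+2)}{4(n+1)}\rho^2+o(\rho^2)$, so $R_n$ extends continuously with
\[
R_n(0)=\frac{2(n-2)(n+1)}{n+2}.
\]
Also $R_n(\rho)\to1$ as $\rho\to\infty$, and $R_n(-\rho)\ge R_n(\rho)$ for $\rho>0$. Hence $0<c_n=\inf_\R R_n\le1$. If $n\ge4$, then $k\ge1$, and Jensen's inequality gives $I_n(\rho)\ge(\cosh\rho)^{-k}\ge1/\cosh(k\rho)$. It follows that $R_n(\rho)\ge1+e^{-2k\rho}$, so $c_n=1$. If $n=3$, then $e^{\rho/2}I_3(\rho)\to16/(3\pi)<2$, so $R_3(\rho)<1$ for large $\rho$.

\emph{Step 2: lower bounds.} Take any sequence $t\to\infty$ and $u\in\mathcal A$ with $0<\delta\to0$. After a symmetry, Proposition~\ref{prop:bubble} gives $\widetilde U=U[-\tilde t\,]$ with $\BB(u,\widetilde U)=O(\delta)$. Then $M(-\tilde t\,)\to M_S$, so $\tilde t\to\infty$. By \eqref{eq:expansion}, $\psi=u-\widetilde U$ satisfies $0<\|\nabla\psi\|_2^2=O(\delta)$.

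Along a subsequence, $\hat\psi=\psi(\cdot+\tilde te_1)/\|\nabla\psi\|_2$ converges weakly on compact sets to some $\varphi\in\dot H^1(\R^n)$. Taylor's formula and Rellich's theorem give
\[
\frac{2\BB(u,\widetilde U)}{\|\nabla\psi\|_2^2}\to(q-1)\int G_0^{q-2}\varphi^2 .
\]
We have $M(-t)-M(-\tilde t\,)=o(|\tau-\tilde\tau|)$ and $|\tau-\tilde\tau|\le\|\psi(0)\|_r=O(\|\nabla\psi\|_2)$. So the bulk constraint gives $\int G_0^{q-1}\varphi=0$. The second variation of the Sobolev inequality at $G_0$ then gives $\lambda(q-1)\int G_0^{q-2}\varphi^2\le\|\nabla\varphi\|_2^2$.

The energy of $\hat\psi-\varphi$ on $\{s>-\tilde t\,\}$ tends to $1-\|\nabla\varphi\|_2^2$, and the trace of $\varphi$ on $\{s=-\tilde t\,\}$ tends to $0$ in $L^r$. Applying Escobar's inequality to $\hat\psi-\varphi$, we obtain
\[
\|\nabla\psi\|_2^2-2\lambda\BB(u,\widetilde U)\ge k\|\psi(0)\|_r^2-o(\delta)\ge k(\tau-\tilde\tau)^2-o(\delta).
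\]
Put $\rho=\log(\tilde t/t)$. Since $\tau-\tilde\tau=(1+o(1))(t^{-k}-\tilde t^{-k})$, \eqref{eq:expansion} becomes
\begin{equation}\label{eq:lower}
\delta\ge(2-o(1))\,k\tau^2(1-e^{-k\rho})^2 .
\end{equation}
The dilate of $U$ by $e^\rho$ has the same center as $\widetilde U$. Hence
\[
d\le\|\nabla\psi\|_2+\sqrt{2\EE_S(1-I_n(\rho))}\le\sqrt\delta\,\Bigl(O(1)+\Bigl(\frac{(1+o(1))\EE_S}{k\tau^2R_n(\rho)}\Bigr)^{1/2}\Bigr).
\]
By Theorem~\ref{thm:main} and $d^2\le2\delta+4\EE_0$, almost minimizers for $C(n,T)$ have $\delta\to0$. So $R_n\ge c_n$ and \eqref{eq:tau} give the lower bound for $C(n,T)$. Almost minimizers for $\alpha(n,T)$ can be chosen with $\delta=o(\tau^2)$. Then $\rho\to0$ by \eqref{eq:lower}, which gives the lower bound for $\alpha(n,T)$.

\emph{Step 3: upper bounds.} For the test function in \eqref{eq:radial}, $Q(\psi)\le2k\tau^2$ and
\[
\|\nabla\psi\|_2^2\to\frac{(n+\lambda)M_S}{n+1}=\frac{2\EE_S}{R_n(0)} .
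\]
This gives the upper bound for $\alpha(n,T)$.

Now fix $\rho>0$ and $0\le\chi\in C_c^\infty(\R^n)$ with $\chi\ne0$. Let $\tilde t=e^\rho t$ and
\[
u=\widetilde U+\psi,\qquad\psi=\Bigl(\frac\tau{\tilde\tau}-1\Bigr)U[\tilde t\,]+\sigma\chi(\cdot-\tilde te_1).
\]
For large $t$ we have $u(0)=(\tau/\tilde\tau)\widetilde U(0)$, so the boundary constraint holds. The quantities $\sup U[\tilde t\,]$, $\|U[\tilde t\,]\|_q^2$ and $M(-\tilde t\,)-M(-t)$ are $O(\tau^2)$, and $G_0^{q-1}$ is integrable. Hence the bulk constraint holds for some $\sigma=O(\tau^2)$. Since $\EE(\tilde t\,)=(1+o(1))k\tilde\tau^2$, the equality case of Lemma~\ref{lem:expansion} gives
\[
\delta\le(2+o(1))\,k\tau^2(1-e^{-k\rho})^2 .
\]
By \eqref{eq:EL}, $\|\nabla(u-v)\|_2^2=2\EE_S-2\lambda\int_\HH\widetilde U^{q-1}v+o(1)$, uniformly in $v\in\mathcal M$. An element $v$ of scale $\ell$ is centered at height $\ell t$. Suppose the integral stays above a positive constant along a sequence. Then $\log\ell$ and the distance between the two centers stay bounded, so $\ell\to e^\rho$. By the rearrangement inequality, $\lambda$ times the integral is at most its value $\EE_SI_n(\rho)+o(1)$ for concentric functions on $\R^n$. Thus $d^2\ge2\EE_S(1-I_n(\rho))-o(1)$, and
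\[
C(n,T)\le(R_n(\rho)+o(1))\,k\tau^2/\EE_S .
\]
Take the infimum over $\rho$ and use \eqref{eq:tau}.
\end{proof}

\appendix

\section{Stability on a slice}\label{sec:appendix}

We prove Proposition~\ref{prop:slice}. The quantities $B_r/m$, $B_q/P$ and $\varrho$ are invariant under translations, dilations and multiplication by nonzero constants. These operations act transitively on the profiles.

\begin{lemma}\label{lem:lift}
We have $\varrho(f)\ge0$. If $\eps=\sqrt{\varrho(f)}$ is small, there is a profile $V$ with $B_q(f,V)\lesssim\eps^2P(f)$ and $m(V)/m(f)=1+O(\eps)$.
\end{lemma}

\begin{proof}
Normalize $m(f)=P(f)=1$. On $\R^N\times\R^2$, with the measure $\frac n{2\pi}\,dy\,dz$, consider Bakry's lift
\[
F(y,z)=\operatorname{sgn}f(y)\,\bigl(|f(y)|^{-1/k}+|z|^2/2\bigr)^{-N/2},
\]
with $F=0$ where $f=0$. It is a $C^1$ function of $(f(y),z)$. Let $\bar q=2(n+1)/N$ be the Sobolev exponent in dimension $n+1$. Integration in $z$ gives
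\[
\|F\|_{\bar q}^{\bar q}=P(f)=1,\qquad\|\nabla F\|_2^2=\frac{N^2}4\Bigl(\frac{\|\nabla f\|_2^2}{k^2}+\frac2Nm(f)\Bigr)=\frac{N^2}4\Bigl(1+\frac2N+\frac{\varrho(f)}n\Bigr).
\]
For $f=V_1$ the lift is a Sobolev extremal and $\varrho=0$. So the Sobolev deficit of $F$ is $N^2\varrho(f)/(4n)$, and $\varrho(f)\ge0$. By \eqref{eq:DEFFL} and the Sobolev inequality, there is an extremal $G$ with $\|F-G\|_{\bar q}\lesssim\eps$. By \eqref{eq:B} and H\"older's inequality,
\begin{equation}\label{eq:lift}
\int\Omega(y)\,dy\lesssim\eps^2,\qquad\Omega(y)=\frac n{2\pi}\int\bigl(F^{\langle\bar q/2\rangle}-G^{\langle\bar q/2\rangle}\bigr)^2dz .
\end{equation}

The functions $\pi_\beta(z)=\beta^{n/2}(\beta+|z|^2/2)^{-(n+1)/2}$ are positive unit vectors of $L^2(\frac n{2\pi}dz)$. Write $G=\pm(W(y)+|z-z_0|^2/2\ell_1)^{-N/2}$, and let $V=\pm(\ell_1^{-1/n}W)^{-k}$. This is a profile of scale $\ell=\ell_1^{1+1/n}$, and
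\[
F^{\langle\bar q/2\rangle}=g(f)\pi_\beta,\qquad G^{\langle\bar q/2\rangle}=g(V)\pi_{\beta'}(\cdot-z_0),\qquad\beta=|f|^{-1/k},\quad\beta'=\ell|V|^{-1/k}.
\]
Hence $\Omega\ge\frac12(g(f)-g(V))^2$. So $B_q(f,V)\lesssim\eps^2$ and $P(V)=1+O(\eps)$.

We claim that $\Omega\gtrsim|V|^q\min\{1,\log^2\ell\}$. This is clear unless $\frac12\le g(f)/g(V)\le2$. In that case the rearrangement inequality gives
\[
\Omega\ge(g(f)-g(V))^2+g(f)g(V)\|\pi_\beta-\pi_{\beta'}\|_2^2 .
\]
The mass of $\pi_{\beta'}^2$ on $\{|z|^2>2\beta/n\}$ is $(1+\beta/(n\beta'))^{-n}$, and that of $\pi_\beta^2$ is $(1+1/n)^{-n}$. Therefore $\|\pi_\beta-\pi_{\beta'}\|_2\gtrsim\min\{1,|\log(\beta'/\beta)|\}$. The claim follows because $\log\ell=\log(\beta'/\beta)-\frac1k\log(f/V)$.

Now \eqref{eq:lift} gives $\ell=1+O(\eps)$. By \eqref{eq:values}, $m(V)^{1+2/N}=\ell P(V)=1+O(\eps)$.
\end{proof}

The lift does not control $B_r$ with the right dependence on $n$. We obtain this control by separating the large values of $f/V$, in the spirit of \cite{DEFFL}.

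\begin{proof}[Proof of Proposition~\ref{prop:slice}(i)]
If $\varrho(f)$ is not small, take a profile with the same $m$ and $P$ as $f$. Otherwise take $V$ from Lemma~\ref{lem:lift} and normalize it to $V=V_1$. Then $m(f)$ and $P(f)$ are $1+O(\eps)$, and we must show $B_r(f,V)\lesssim\eps^2$. Consider the functional
\[
\mathcal L=\|\nabla\cdot\|_2^2-k^2P+\frac{2k^2}N(m-1)=D+k^2(m^{-2/N}-1)(P-1)+k^2\Psi(m).
\]
If $m$ and $P$ are $1+O(\eps)$, then $\mathcal L=D+O(k\eps^2)$. In particular $\mathcal L(f)\lesssim k\eps^2$. We have $\mathcal L(V)=0$ and
\begin{equation}\label{eq:ELslice}
-\Delta V=k(k+1)V^{q-1}-kV^{r-1}.
\end{equation}
With $\psi=f-V$ it follows that
\[
\|\nabla\psi\|_2^2+2kB_r(f,V)=\mathcal L(f)+2k(k+1)B_q(f,V)\lesssim k^2\eps^2 .
\]
This settles $n=3$. For $n\ge4$, Hardy's inequality and $V^{r-2}\le2|y|^{-2}$ give $\int V^{r-2}\psi^2\lesssim\eps^2$.

Let $f_1=\min\{|f|,2V\}$ and $f_2=(|f|-2V)_+$. By \eqref{eq:B}, $B_r(f,V)\lesssim\int V^{r-2}\psi^2+m(f_2)$, so it suffices to bound $m(f_2)$. Since $|f_1-V|\le\min\{|\psi|,V\}$, both $m(f_1)$ and $P(f_1)$ are $1+O(\eps)$. Hence $\mathcal L(f_1)\ge-O(k\eps^2)$. Also $\int_{\{f_2>0\}}|f|^q\lesssim B_q(f,V)\lesssim\eps^2$. Next,
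\begin{align*}
\|\nabla f\|_2^2&=\|\nabla f_1\|_2^2+\|\nabla f_2\|_2^2+4\int\nabla V\cdot\nabla f_2,\\
m(f)&\ge m(f_1)+m(f_2)+2r\int V^{r-1}f_2,\\
P(f)&\le P(f_1)+P(f_2)+2q\int V^{q-1}f_2+O(\eps^2/k).
\end{align*}
For the last line, put $v=V/|f|\in(0,\frac12)$ on $\{f_2>0\}$. The expression
\[
1-(2v)^q-(1-2v)^q-2qv^{q-1}(1-2v)
\]
vanishes at $q=2$ and has a bounded derivative in $q\in[2,6]$, so it is $O(1/k)$.

By \eqref{eq:ELslice}, the three cross terms cancel in $\mathcal L$. Thus
\[
\|\nabla f_2\|_2^2-k^2P(f_2)+\frac{2k^2}Nm(f_2)\le\mathcal L(f)-\mathcal L(f_1)+O(k\eps^2)\lesssim k\eps^2 .
\]
Finally, $D(f_2)\ge0$ and $m(f_2)\le2$ give
\[
\|\nabla f_2\|_2^2-k^2P(f_2)\ge-k^2(1-2^{-2/N})P(f_2)\ge-O(k\eps^2).
\]
Hence $m(f_2)\lesssim\eps^2$.
\end{proof}

\begin{lemma}\label{lem:profiles}
If $V$ is a profile and $B_r(V,V_1)$ is small, then $B_q(V,V_1)\lesssim B_r(V,V_1)$.
\end{lemma}

\begin{proof}
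Stereographic projection turns $V_1^r\,dy$ into the uniform probability measure $d\omega$ on $\Sp^N$. After a rotation, $V/V_1=cJ^{-k}$ with $J=\cosh\rho+\omega_1\sinh\rho$. Let $\iota(\nu)=\int J^{-\nu}d\omega$. Since $J^{-N}$ is the Jacobian of a conformal map, $\iota(\nu)=\iota(N-\nu)$. So $\iota(N)=1$, $\iota(n)=\cosh\rho$, and $\iota(k+1)=\iota(k)$.

By convexity and symmetry, $\iota(k)\le\iota(\frac12)$. The even part of $J^{-1/2}$ increases with $|\omega_1|$, and the density of $|\omega_1|$ is nonincreasing. So $\iota(\frac12)$ is at most its value for $\omega_1$ uniform on $[-1,1]$, which is $1/\cosh(\rho/2)$.

If $c<0$, then $B_r(V,V_1)\ge\frac12$. So $c>0$, and
\[
B_r(V,V_1)=\frac{c^r-1}r-(c-1)+c\,(1-\iota(k))\gtrsim(c-1)^2+c\,(1-\iota(k)).
\]
Thus $c$ is close to $1$, $\rho$ is small, and $\cosh\rho-1\lesssim1-\iota(k)$. As $V_1^{1/k}\le2$,
\begin{align*}
B_q(V,V_1)&\lesssim\int(c^{q/2}J^{-k-1}-1)^2d\omega\\
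&=(c^{q/2}-1)^2+c^q(\cosh\rho-1)+2c^{q/2}(1-\iota(k))\lesssim B_r(V,V_1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}(ii)]
Normalize $V=V_1$. For small $\eps_0$ we have $m(f)\asymp1$. Also $P(f)\gtrsim1$, because
\[
P(f)^{1/q}\ge\int V^{q-1}f\ge1-2\int V^{r-1}|f-V|\ge1-O\bigl(B_r(f,V)^{1/2}\bigr).
\]
If $\varrho(f)\ge\eps_0$, the claim follows from $B_q(f,V)\lesssim P(f)+1$. Otherwise let $V'$ be the profile from part (i). Then $B_r(V',V)\lesssim B_r(f,V)+\varrho(f)$ is small. Lemma~\ref{lem:profiles} gives
\[
B_q(f,V)\lesssim B_q(f,V')+B_q(V',V)\lesssim P(f)\bigl(\varrho(f)+B_r(f,V)\bigr).\qedhere
\]
\end{proof}

\end{document}
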